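\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\pr}{\mathsf{P}}
\newcommand{\ex}{\mathsf{E}}
\newcommand{\var}{\mathsf{Var}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Beta}{\mathrm{Beta}}
\newcommand{\pol}{\texttt{Poly}(\alpha)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[The Limit Theorem for Polynomial Voting Rules]{A Short Proof of the Limit Theorem for Polynomial Voting Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Tang and Yao on the long-time behavior of shares and voting powers under polynomial voting rules, including both rates of convergence. The proof needs no Stein's method, large deviations or method of moments. Its key step is a single use of Jensen's inequality, which shows that a small upward shift of a bidder's share stochastically dominates the Beta limit. The Wasserstein distance is then bounded by a difference of means. The argument also yields an explicit constant that does not depend on the initial volume, and almost sure convergence of the rescaled voting powers.
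\end{abstract}
\maketitle

\section{Introduction}

A voting rule turns what the members of a community hold into influence over its decisions. The two need not be proportional, as in the square-root law of \citet{Pen46}. In a Proof of Stake (PoS) blockchain the relation also runs backwards: stakes determine who validates the next block, and the validator is paid in new stakes. One would like to know where this feedback leads after many rounds.

If the chance of winning a round equals the bidder's share of all stakes, the system is a P\'olya urn (\citealp{RS21,Tang22}). The $\pol$ rule of \citet{TY} divides this chance by $N_t^\alpha$, where $N_t$ is the total volume of stakes at time $t$. Their main theorem (Theorem 6 there, ``Long-time behavior'') says that the shares are martingales with a Dirichlet limit, each converging at rate $t^{-1/(1+\alpha)}$ in Wasserstein distance. It also says that the voting powers are super-martingales of order $t^{-\alpha/(1+\alpha)}$, with a Beta limit after rescaling.

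Tang and Yao view the stakes as a P\'olya urn run by a random clock, and so do we. The work then lies in two places.
\begin{itemize}
\item
The first is the urn, whose law after $m$ draws must be shown to lie within $\mathcal{O}(1/m)$ of its Beta limit. Coupling the urn with its own limit gives only $m^{-1/2}$. Tang and Yao quote the bound from \citet{GR13}, who use Stein's method. It was proved again by \citet{MPS16} through a Berry--Esseen estimate, and by \citet{Jan20} through calculations with the exact distributions. The shortest earlier argument we know is \citet[Lemma 3]{PRR17}. It couples an urn having a single ball of one color with a maximum of uniform variables, and then nests such urns by induction on the number of these balls. The last two papers control stronger distances than ours, although the induction requires integer initial stakes.
\item
The second is the clock. Tang and Yao find the growth of $N_t$ from the asymptotics of all moments of $N_t^{1+\alpha}$. To carry the urn bound over to time $t$, they prove a large-deviation theorem by counting paths and applying Stirling's formula.
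\end{itemize}

We replace both parts. For the urn, we do not build a coupling or estimate an error term. We exhibit one variable that stochastically dominates both the share and its limit, and compare means (Lemma \ref{lem:beta}). The domination is one application of Jensen's inequality, the same for all positive real initial stakes. For the clock, Kolmogorov's strong law and a one-step inequality for $\ex(1/N_t)$ suffice (Proposition \ref{prop:volume}). The full theorem follows in a few lines (Theorem \ref{thm:main}), and only textbook facts are quoted.

The tools themselves are classical. Drawing the limit of a P\'olya urn first is its de Finetti representation (see \citealp{BM73}). Applying Jensen's inequality to a convex transform of an order statistic goes back to \citet{vZ64}; see \citet{ALO24} for recent work. We have not seen the domination in Lemma \ref{lem:beta}, or its use for the urn's rate of convergence, in the literature.

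Section \ref{sec:model} describes the model and contains the whole proof. Section \ref{sec:other} draws two further consequences, and Section \ref{sec:conc} concludes.

\section{The $\pol$ Model and Its Limits}
\label{sec:model}

We use the following notation and standard facts.
\begin{itemize}
\item
$\Dir(a_1,\ldots,a_K)$ is the law on the simplex with density proportional to $\prod_k z_k^{a_k-1}$. Its $k$th coordinate has law $\Beta(a_k,\sum_{j\ne k}a_j)$ and mean $a_k/\sum_j a_j$. The beta function is written $B(\cdot,\cdot)$.
\item
The $1$-Wasserstein distance between the laws of integrable variables $X,Y$ is
\begin{equation}
\label{eq:dW}
d_W(X,Y)=\int_{\mathbb{R}}|\pr(X\le y)-\pr(Y\le y)|\,dy.
\end{equation}
It satisfies $|\ex h(X)-\ex h(Y)|\le d_W(X,Y)\le \ex|X-Y|$ for every $1$-Lipschitz $h$; see \citet[Chapters 1--2]{Vil03}.
\item
$Y$ \emph{dominates} $X$ if $\pr(Y\le y)\le \pr(X\le y)$ for all $y$. The absolute value in \eqref{eq:dW} can then be dropped, so that
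\begin{equation}
\label{eq:means}
d_W(X,Y)=\ex Y-\ex X.
\end{equation}
\end{itemize}

Fix $\alpha\ge0$ and write $p:=1+\alpha$. There are $K\ge2$ bidders, indexed by $[K]:=\{1,\ldots,K\}$. At time $t=0,1,\ldots$ they hold stakes $\pmb{n}_t=(n_{1,t},\ldots,n_{K,t})$. The \emph{volume}, the \emph{shares} and the \emph{voting powers} are
\[
N_t:=\sum_{k=1}^K n_{k,t},\qquad \pi_{k,t}:=\frac{n_{k,t}}{N_t},\qquad \theta_{k,t}:=\frac{\pi_{k,t}}{N_t^{\alpha}}.
\]
The initial stakes are positive real numbers with sum $N:=N_0\ge1$. (A bidder who starts with none of the stakes, or with all of them, has a constant share.)

Let $\mathcal{F}_t:=\sigma(\pmb{n}_0,\ldots,\pmb{n}_t)$. Under the $\pol$ rule, at most one unit of stake is awarded in round $t+1$. Given $\mathcal{F}_t$, bidder $k$ receives it with probability $\theta_{k,t}$. The volume is therefore a Markov chain on its own, with
\begin{equation}
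\label{eq:chain}
N_{t+1}=\begin{cases}N_t+1&\text{with probability } N_t^{-\alpha},\\ N_t&\text{otherwise.}\end{cases}
\end{equation}

It is convenient to build the process by choosing the limiting shares first. The next proposition combines the time change of \citet[Proposition 1]{TY} with the de Finetti representation.

\begin{proposition}[Construction]
\label{prop:build}
Let $\pmb{Z}=(Z_1,\ldots,Z_K)$ have law $\Dir(\pmb{n}_0)$. Given $\pmb{Z}$, let $W_1,W_2,\ldots$ be independent, each equal to $k$ with probability $Z_k$. Run the chain \eqref{eq:chain} independently of these variables, and award the $j$th new stake to bidder $W_j$. Then the stakes follow the $\pol$ rule, and
\begin{equation}
\label{eq:post}
\pi_{k,t}=\ex(Z_k\,|\,\mathcal{F}_t).
\end{equation}
\end{proposition}

\begin{proof}
Given $\pmb{Z}=\pmb{z}$, the probability of a possible history $(\pmb{n}_0,\ldots,\pmb{n}_t)$ is $\prod_k z_k^{n_{k,t}-n_{k,0}}$ times the probability of its volume path, and the latter does not involve $\pmb{z}$. By Bayes' formula, the law of $\pmb{Z}$ given $\mathcal{F}_t$ is $\Dir(\pmb{n}_t)$, which proves \eqref{eq:post}. Given $\pmb{Z}$ and $\mathcal{F}_t$, bidder $k$ wins round $t+1$ with probability $N_t^{-\alpha}Z_k$. Given $\mathcal{F}_t$ alone, the probability is thus $N_t^{-\alpha}\pi_{k,t}=\theta_{k,t}$.
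\end{proof}

The limit theorem concerns only the law of $(\pmb{n}_t,\,t\ge0)$, so we work with this construction from now on. Let $L_t:=N_t-N$ count the awards up to time $t$, and let $R_{k,m}:=\#\{j\le m: W_j=k\}$. Then
\begin{equation}
\label{eq:rep}
\pi_{k,t}=X_{k,L_t},\qquad\text{where } X_{k,m}:=\frac{n_{k,0}+R_{k,m}}{N+m}.
\end{equation}
Here $L_t$ is independent of $(X_{k,m},\,m\ge0)$, and given $Z_k$, the count $R_{k,m}$ is binomial with parameters $(m,Z_k)$.

\subsection{Growth of the volume}

We need two facts about $N_t$. The first comes from Kolmogorov's strong law (see \citealp[Section 2.5]{Dur19}): if $G_0,G_1,\ldots$ are independent, $0<b_j\uparrow\infty$ and $\sum_j\var(G_j)/b_j^2<\infty$, then $b_m^{-1}\sum_{j\le m}(G_j-\ex G_j)\to0$ almost surely.

\begin{proposition}[Growth of $N_t$]
\label{prop:volume}
The volume has the following properties.
\begin{itemize}
\item[(i)] Almost surely, $N_t^p/t\to p$ as $t\to\infty$.
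\item[(ii)] For every $t\ge1$, $\ex(1/N_t)\le 2t^{-1/p}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $G_j$ be the time the chain spends at $N+j$. These times are independent and geometric, with mean $(N+j)^\alpha$ and variance at most $(N+j)^{2\alpha}$. The strong law applies with $b_j=(N+j)^p$, because $\sum_j(N+j)^{-2}<\infty$. Hence, almost surely,
\[
T_m:=\sum_{j<m}G_j=\sum_{j<m}(N+j)^\alpha+o(m^p)\sim\frac{m^p}{p}.
\]
Since $T_{L_t}\le t<T_{L_t+1}$, we get $L_t\to\infty$ and $t\sim L_t^p/p\sim N_t^p/p$.

(ii) Put $u_t:=\ex(1/N_t)$. By \eqref{eq:chain}, the bound $N_t+1\le2N_t$ and Jensen's inequality,
\[
u_t-u_{t+1}=\ex\frac{1}{N_t^{p}(N_t+1)}\ge\frac12\,u_t^{p+1}.
\]
As $u\mapsto u^{-p}$ is convex, $u_{t+1}^{-p}-u_t^{-p}\ge p\,u_t^{-p-1}(u_t-u_{t+1})\ge1/2$. Summing gives $u_t^{-p}\ge t/2$, so $u_t\le2t^{-1/p}$.
\end{proof}

\subsection{Limits of the shares and the voting powers}

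We first compare a share with its limit after a fixed number $m$ of awards.

\begin{lemma}[Beta approximation]
\label{lem:beta}
Let $a,b>0$, $N=a+b$ and $r=\lceil a\rceil$. Let $Z$ have law $\Beta(a,b)$, and given $Z$, let $R$ be binomial with parameters $(m,Z)$.
\begin{itemize}
\item[(i)] For $m\ge1$, the variable $Y:=(r+R)/m$ dominates $Z$.
\item[(ii)] For $m\ge0$, the variable $X:=(a+R)/(N+m)$ satisfies $d_W(X,Z)\le 4r/(N+m)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $F$ be the distribution function of $Z$. It is enough to check $\pr(Y\le y)\le F(y)$ at the atoms $y=(r+i)/m$ of $Y$, and we may assume $y<1$. Realize $R$ as the number of points below $Z$ among $m$ independent uniform points of $(0,1)$, drawn independently of $Z$. The $(i+1)$th smallest point $V$ has law $\Beta(i+1,m-i)$, and
\[
\pr(Y\le y)=\pr(R\le i)=\pr(Z\le V)=\ex F(V).
\]
Let $\varphi(u):=(u/(1-u))^r$, an increasing bijection from $(0,1)$ to $(0,\infty)$. Since $r+i<m$,
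\[
\ex\varphi(V)=\frac{B(i+1+r,\,m-i-r)}{B(i+1,\,m-i)}=\prod_{j=1}^r\frac{i+j}{m-i-j}\le\left(\frac{i+r}{m-i-r}\right)^r=\varphi(y).
\]
The ratio $F'(u)/\varphi'(u)$ is a positive multiple of $u^{a-r}(1-u)^{b+r}$, which decreases because $r\ge a$. So $F\circ\varphi^{-1}$ is increasing and concave, and Jensen's inequality gives
\[
\ex F(V)\le F\circ\varphi^{-1}\big(\ex\varphi(V)\big)\le F(y).
\]

(ii) We have $\ex X=\ex Z=a/N$, and so $d_W(X,Z)\le\ex X+\ex Z\le2r/N$. This settles $m=0$. For $m\ge1$, $Y$ dominates $Z$ by (i), and it dominates $X$ because $Y\ge X$. As $\ex Y=a/N+r/m$, \eqref{eq:means} gives
\[
d_W(X,Z)\le d_W(X,Y)+d_W(Y,Z)=\frac{2r}{m}.
\]
The two bounds together give $(N+m)\,d_W(X,Z)\le4r$.
\end{proof}

We can now prove the theorem of \citet[Theorem 6]{TY}, in a slightly stronger form.

\begin{theorem}[Long-time behavior]
\label{thm:main}
Let the stakes follow the $\pol$ rule, with any $\alpha\ge0$.
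\begin{itemize}
\item[(i)]
Shares: each $(\pi_{k,t},\,t\ge0)$ is an $\mathcal{F}_t$-martingale. The vector $(\pi_{1,t},\ldots,\pi_{K,t})$ converges almost surely to a limit $(Z_1,\ldots,Z_K)$ with law $\Dir(n_{1,0},\ldots,n_{K,0})$. For all $k\in[K]$ and $t\ge1$,
\begin{equation}
\label{eq:rate}
d_W\big(\pi_{k,t},\,\Beta(n_{k,0},\,N-n_{k,0})\big)\le 8\lceil n_{k,0}\rceil\,t^{-\frac{1}{1+\alpha}}.
\end{equation}
\item[(ii)]
Voting powers: each $(\theta_{k,t},\,t\ge0)$ is an $\mathcal{F}_t$-super-martingale, and almost surely
\begin{equation}
\label{eq:power}
\big((1+\alpha)t\big)^{\frac{\alpha}{1+\alpha}}\,\theta_{k,t}\longrightarrow Z_k\quad\text{as } t\to\infty.
\end{equation}
In particular, the left side converges in distribution to $\Beta(n_{k,0},\,N-n_{k,0})$, and $\theta_{k,t}\to0$ almost surely if $\alpha>0$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The martingale property follows from \eqref{eq:post}. The strong law of large numbers, applied given $\pmb{Z}$, shows that $R_{k,m}/m\to Z_k$ almost surely. Since $L_t\to\infty$, \eqref{eq:rep} gives $\pi_{k,t}\to Z_k$.

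By independence, $\pr(\pi_{k,t}\le y)=\sum_m\pr(L_t=m)\,\pr(X_{k,m}\le y)$. Inserting this in \eqref{eq:dW}, and then using Lemma \ref{lem:beta}(ii) and Proposition \ref{prop:volume}(ii), we obtain
\[
d_W(\pi_{k,t},Z_k)\le\sum_m\pr(L_t=m)\,d_W(X_{k,m},Z_k)\le4\lceil n_{k,0}\rceil\,\ex\frac1{N_t}\le8\lceil n_{k,0}\rceil\,t^{-1/p}.
\]

(ii) Since $N_{t+1}\ge N_t$, we have $\ex(\theta_{k,t+1}\,|\,\mathcal{F}_t)\le N_t^{-\alpha}\,\ex(\pi_{k,t+1}\,|\,\mathcal{F}_t)=\theta_{k,t}$. The left side of \eqref{eq:power} equals $(pt/N_t^p)^{\alpha/p}\,\pi_{k,t}$, which tends to $Z_k$ by (i) and Proposition \ref{prop:volume}(i).
\end{proof}

The original statement has $\mathcal{O}(t^{-1/(1+\alpha)})$ in \eqref{eq:rate} and convergence in distribution in \eqref{eq:power}. The constant in \eqref{eq:rate} involves only the bidder's own initial stake, and not $N$, $K$ or $\alpha$. The almost sure limit in \eqref{eq:power} rests on Proposition \ref{prop:volume}(i). Tang and Yao prove that limit in probability, and note in their appendix that the almost sure version would follow from a conjectured extension of their large-deviation bounds. The holding times give it without that extension.

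\section{Two Consequences for the Bidder Shares}
\label{sec:other}

This section is not needed for Theorem \ref{thm:main}. Fix a bidder $k$, and write $a:=n_{k,0}$ and $b:=N-a$.

\subsection{Sharpness of the rate}

\citet{TY} state without proof that the exponent in \eqref{eq:rate} is optimal. We check this with the test function that \citet{GR13} use for the urn.

\begin{proposition}[Lower bound]
\label{prop:lower}
With $c:=ab/(N(N+1))$,
\[
\liminf_{t\to\infty}\,(pt)^{1/p}\,d_W(\pi_{k,t},Z_k)\ge c.
\]
\end{proposition}

\begin{proof}
The function $h(x):=x(1-x)$ is $1$-Lipschitz on $[0,1]$. We have $\ex h(Z_k)=c$ and $\var(Z_k)=c/N$, so conditioning on $Z_k$ gives $\var(R_{k,m})=mc+m^2c/N$. Because $X_{k,m}$ and $Z_k$ have the same mean,
\[
\ex h(X_{k,m})-\ex h(Z_k)=\var(Z_k)-\var(X_{k,m})=\frac{c}{N+m}.
\]
Averaging over $m=L_t$ yields $d_W(\pi_{k,t},Z_k)\ge c\,\ex(1/N_t)$. Now apply Fatou's lemma and Proposition \ref{prop:volume}(i).
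\end{proof}

\subsection{Small bidders}

Let $\gamma(s)$ denote a Gamma variable with shape $s$ and scale $1$. For $a=\Theta(1)$ and large $N$, \citet[Proposition 7]{TY} show that $\pi_{k,t}/\pi_{k,0}$ is within $C(N^3t^{-1/p}+N^{-1/2})$ of $\gamma(a)/a$ in Wasserstein distance. They leave open whether the factor $N^3$ is tight. Since \eqref{eq:rate} is uniform in $N$, that factor can be lowered to $N$.

\begin{corollary}
\label{cor:small}
For $a\ge1$ and $t\ge1$,
\[
d_W\left(\frac{\pi_{k,t}}{\pi_{k,0}},\,\frac{\gamma(a)}{a}\right)\le16N\,t^{-\frac1{1+\alpha}}+\frac1{\sqrt N}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:rate} and $\lceil a\rceil\le2a$, we have $d_W(\pi_{k,t}/\pi_{k,0},\,NZ_k/a)\le16Nt^{-1/p}$. For the remaining distance we use the beta--gamma algebra, as Tang and Yao do. If $\gamma(N)$ is independent of $Z_k$, then $\gamma(N)Z_k$ has the law of $\gamma(a)$. Hence
\[
d_W\left(\frac{NZ_k}{a},\,\frac{\gamma(a)}{a}\right)\le\frac{\ex Z_k}{a}\,\ex|N-\gamma(N)|\le\frac{\sqrt{\var(\gamma(N))}}{N}=\frac1{\sqrt N}.\qedhere
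\]
\end{proof}

An error of order $N^{-1/2}$ is thus reached by time $N^{3(1+\alpha)/2}$, whereas the earlier bound required time $N^{7(1+\alpha)/2}$.

\section{Conclusions}
\label{sec:conc}

The limit theorem for the $\pol$ rule reduces to three elementary facts. The shares are conditional means of a Dirichlet vector. The volume reaches each level after a sum of independent waiting times. A shift of order $1/m$ makes the share after $m$ awards dominate its limit.

The bound $d_W(\pi_{k,t},Z_k)\le4\lceil n_{k,0}\rceil\,\ex(1/N_t)$ uses nothing about the clock except its independence of the winners. It therefore also covers the schemes in the appendix of \citet{TY}, where $\alpha$ is lowered over time according to a schedule or to the past volume. Our argument does not address their large-deviation conjecture or their model with trading.

\end{document}
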